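\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the convergence of the domain iteration up to contact\\ for a power-law fluid and a viscoelastic wall}
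\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a two-dimensional incompressible power-law fluid with exponent $p\ge2$ in a channel whose upper wall is a viscoelastic string. The coupled problem is solved by iterating with respect to the domain. Hundertmark treated this iteration for Newtonian fluids and short times, and left the power-law case open. We prove convergence for every $p\ge2$, for data of any size, and on every time interval that precedes the first contact of the wall with the bottom. A cut-off keeps the channel open during the iteration and is inactive after finitely many steps. The squared error after $k$ steps is at most $M^k/k!$. We also show that weak solutions are unique and depend Lipschitz continuously on the data. The proof combines an acceleration estimate, the square integrability of the viscous stress, and a smoothing property of the wall equation.
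\end{abstract}

{\bf keywords}: fluid-structure interaction, power-law fluid, fixed point iteration, continuous dependence on data, uniqueness, superlinear convergence

\section{Introduction}

When a fluid flows along a compliant wall, the domain of the fluid equations is one of the unknowns. A natural way of treating this geometric nonlinearity is to prescribe the motion of the domain, to solve for the fluid and the wall together, and to use the computed wall as the next domain. This is the \emph{global iterative method}, which has been applied in hemodynamics to fluids with shear-dependent viscosity \cite{HL10}.

Hundertmark \cite{H} obtained linear convergence of this method for a Newtonian fluid on a sufficiently short time interval. Two questions for power-law fluids are left open there: whether the Banach fixed point argument can be applied, and whether weak solutions depend continuously on the initial data.

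Existence of weak solutions is known for Newtonian fluids \cite{CDEG} and for power-law fluids, see \cite{HLN} for the model considered here and \cite{Len} for Koiter shells. It is proved by compactness, which gives neither uniqueness nor convergence of the iteration. For Newtonian fluids much more is known. Continuous dependence and weak-strong uniqueness are studied in \cite{GGP,SS,BMSS}. Strong solutions of two-dimensional beam problems were constructed for large data and times in \cite{GH} with structural damping, and in \cite{SSu,Liu} without it. In \cite{GH,Liu} contact is also excluded. For $p>2$ we are not aware of any earlier result on uniqueness, on large-time regularity, or on convergence of the iteration for a wall of this type.

In this paper we answer both questions of \cite{H} for all $p\ge2$. We also remove the restriction to short times and obtain a factorial rate of convergence.

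\subsection{Mathematical model}

We use the model of \cite{H,HLN}. For a positive function $h$ on $[0,L]$ let
\[
\Omega(h)=\{(x_1,x_2):\ 0<x_1<L,\ 0<x_2<h(x_1)\}.
\]
Its top, bottom, left and right sides are denoted by $\Gamma_w,\Gamma_c,\Gamma_{in},\Gamma_{out}$. A prime on a function of $x_1$ denotes the derivative in $x_1$. The wall has height $h=R_0+\eta$, where $R_0$ is given and $\eta(x_1,t)$ is unknown. The velocity $v$ and the pressure $\pi$ satisfy
\begin{equation}\label{fluid}
\partial_tv+(v\cdot\nabla)v-\dive S(e(v))+\nabla\pi=0,\qquad \dive v=0\qquad\text{in }\Omega(h(t)),
\end{equation}
where $e(v)=\frac12(\nabla v+\nabla v^T)$ and
\[
S(e)=(1+|e|^2)^{\frac{p-2}2}e,\qquad 2\le p<\infty .
\]
The wall obeys the viscoelastic string equation
\begin{equation}\label{wall}
\eta_{tt}-a(R_0+\eta)''+b\eta+c\,\eta_t''''=-(S-\pi I)n\cdot(0,1)-P_w,
\end{equation}
with $n=(-h',1)$ and constants $a,b,c>0$. The densities and the viscosity constant have been normalized, since their values play no role. The boundary and initial conditions are
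\begin{equation}\label{bc}
\begin{aligned}
&v=(0,\eta_t)\ \text{ on }\Gamma_w,\qquad v_2=S_{12}=0\ \text{ on }\Gamma_c,\qquad \eta=\eta'=0\ \text{ at }x_1=0,L,\\
&v_2=0,\qquad S_{11}-\pi+P_{in/out}-\tfrac12v_1^2=0\ \text{ on }\Gamma_{in/out},\\
&v(0)=v_0,\qquad \eta(0)=\eta_0,\qquad \eta_t(0)=\gamma v_0 .
\end{aligned}
\end{equation}
Here $\gamma v=v_2(\cdot,h(\cdot))$ is the vertical velocity at the wall.

For positive $h\in R_0+H^2_0(0,L)$ we set
\[
V(h)=\left\{v\in W^{1,p}(\Omega(h))^2:\
\begin{aligned}
&\dive v=0,\quad v_1=0\text{ on }\Gamma_w,\quad \gamma v\in H_0^2(0,L),\\
&v_2=0\text{ on }\Gamma_c\cup\Gamma_{in}\cup\Gamma_{out}
\end{aligned}\right\},
\]
with the norm $\|v\|_{W^{1,p}}+\|\gamma v\|_{H^2}$. Throughout the paper $T>0$ is arbitrary, $R_0\in C^2[0,L]$ is positive, and the data satisfy
\begin{equation}\label{data}
\begin{gathered}
\eta_0\in H^2_0(0,L)\cap C^2[0,L],\qquad h_0:=R_0+\eta_0>0,\qquad v_0\in V(h_0),\\
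P_w\in L^2((0,T)\times(0,L)),\qquad P_{in/out}\in L^2(0,T;H^{1/2}(\Gamma_{in/out})).
\end{gathered}
\end{equation}
No smallness is required. In \cite{H} the initial data are zero and $P_{in/out}$ are only square integrable. Our additional half derivative across the channel is automatic when these pressures depend on time alone. Its role is explained in Remark~\ref{rem:data}. The proofs below use no result of \cite{H}.

Our main results are Theorems \ref{th:iteration} and \ref{th:coupled}. They say that for every $p\ge2$:
\begin{itemize}
\item[i)] problem \eqref{fluid}--\eqref{bc} has exactly one weak solution up to the first contact, and this solution depends Lipschitz continuously on the data;
\item[ii)] its acceleration and its viscous stress are square integrable in space and time before contact;
\item[iii)] on every interval before contact the iteration converges from an arbitrary sufficiently smooth starting guess, with squared error at most $M^k/k!$ after $k$ steps.
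\end{itemize}

As in \cite{GGP,H}, velocities on different domains are compared by the Piola transformation. For $p>2$ this meets two obstacles, which are pointed out in the concluding remarks of \cite{H}. First, the transformed gradient contains $h''$, which the energy controls only in $L^2$. We overcome this by integrating \eqref{wall} in time, which gives a third derivative of $\eta$, both for one solution and for the difference of two. Second, the energy bounds the stress only in $L^{p'}$, $p'=p/(p-1)$. The resulting estimate contains $\|h^1-h^2\|^{p'}$ instead of $\|h^1-h^2\|^2$ and yields no contraction. We overcome this by proving that the stress lies in $L^2$.

To this end we derive an acceleration estimate, in the spirit of the Newtonian estimates in \cite{GH,BMSS}. The linear Stokes theory used there is replaced by Savar\'e's method of one-sided translations \cite{Sav}, which we apply to the stream function. Related boundary regularity results for steady power-law flows can be found in \cite{Eb,BKR}.

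The paper has the following structure. Section \ref{sec:lin} treats the problem on a prescribed moving domain. In Section \ref{sec:dep} we prove Lipschitz dependence of the solution on that domain. Section \ref{sec:fix} contains the fixed point argument and the main results. The regular solutions used in these sections are constructed in Appendix \ref{app}.

\section{The problem on a prescribed domain $\Omega(h)$}\label{sec:lin}

We write $\|\cdot\|_r$ and $\|\cdot\|_{1,r}$ for the spatial $L^r$ and $W^{1,r}$ norms, $(\cdot,\cdot)$ for the scalar product of $L^2(0,L)$, and $L^rX$ for $L^r(0,T;X)$. We shall use the standard inequalities \cite[Chapter 5]{MNRR}
\begin{equation}\label{mono}
\begin{aligned}
(S(e)-S(\tilde e)):(e-\tilde e)&\ge c_0(1+|e|+|\tilde e|)^{p-2}|e-\tilde e|^2,\\
|S(e)-S(\tilde e)|&\le C(1+|e|+|\tilde e|)^{p-2}|e-\tilde e|.
\end{aligned}
\end{equation}
Note that $S$ is the derivative of $\Phi(e)=\frac1p(1+|e|^2)^{p/2}$.

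\subsection{Weak solutions}

A \emph{geometry} is a function $h\in R_0+H^1(0,T;H^2_0)$ such that $h(0)=h_0$ and $h\ge\alpha$ for some $\alpha>0$. Put $v^\perp=(-v_2,v_1)$, $\curl v=\partial_1v_2-\partial_2v_1$, $G\eta=-a\eta''+b\eta$, and
\[
\ell(\varphi)=\int_{\Gamma_{in}}P_{in}\varphi_1-\int_{\Gamma_{out}}P_{out}\varphi_1+(aR_0''-P_w,\gamma\varphi).
\]

\begin{definition}\label{def:weak}
A pair $(v,\eta)$ is a \emph{weak solution on the geometry $h$} if
\[
v\in L^\infty L^2\cap L^pW^{1,p},\qquad \eta\in W^{1,\infty}(0,T;L^2)\cap H^1(0,T;H^2_0),\qquad\eta(0)=\eta_0,
\]
if $v(t)\in V(h(t))$ and $\gamma v=\eta_t$ for a.e.\ $t$, and if
\begin{multline}\label{weak}
\int_0^T\Big\{\int_{\Omega(h)}\big[-v\cdot\partial_t\varphi+S(e(v)):e(\varphi)+(\curl v)\,v^\perp\cdot\varphi\big]dx
-(\eta_t,\zeta_t+\tfrac12h_t\zeta)\\
+c(\eta_t'',\zeta'')+(G\eta,\zeta)-\ell(\varphi)\Big\}dt
=\int_{\Omega(h_0)}v_0\cdot\varphi(0)\,dx+(\gamma v_0,\zeta(0)).
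\end{multline}
Here $\zeta=\gamma\varphi$, and $\varphi$ is any field such that $\varphi(t)$ is bounded in $V(h(t))$, $\varphi(T)=0$, and $\partial_t\varphi$, $\zeta_t$ are square integrable. The pair is a \emph{weak solution of the coupled problem} if in addition $h=R_0+\eta$.
\end{definition}

No energy inequality is assumed. Any two fields $v,\varphi\in V(h)$ are parallel on $\partial\Omega(h)$. Hence
\[
\int_{\Omega(h)}(\curl v)\,v^\perp\cdot\varphi=\frac12\int_{\Omega(h)}\big[(v\cdot\nabla)v\cdot\varphi-(v\cdot\nabla)\varphi\cdot v\big],
\]
so \eqref{weak} is the decoupled problem of \cite{H,HLN}, written in Eulerian variables.

We record two estimates. Let $Q(t)\in H^1((0,L)\times(0,\infty))$ be a bounded linear extension of $P_{in}(t)$ and $P_{out}(t)$. The divergence theorem gives
\[
\ell(\varphi)=-\int_{\Omega(h)}\nabla Q\cdot\varphi+\big(Q(\cdot,h)+aR_0''-P_w,\gamma\varphi\big).
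\]
Since $\sup_{x_2}|Q|^2\le\int_0^\infty(|Q|^2+|\partial_2Q|^2)\,dx_2$, we obtain
\begin{equation}\label{ell}
|\ell(\varphi)|\le g(t)\big(\|\varphi\|_2^2+\|\gamma\varphi\|_2^2\big)^{1/2},\qquad\text{with $g\in L^2(0,T)$ independent of $h$.}
\end{equation}
Next, Korn's inequality holds for $1<r<\infty$ in the form
\begin{equation}\label{korn}
\|v\|_{1,r}\le C(\|e(v)\|_r+\|v\|_2)\quad\text{on }\Omega(h),\qquad C=C(r,L,\alpha,\|h\|_{H^2}).
\end{equation}
Indeed, it holds on each Lipschitz domain. After mapping $\Omega(h)$ onto a rectangle, one sees that the constant is stable under small $C^1$ perturbations of $h$. Finally, bounded subsets of $H^2$ are relatively compact in $C^1$.

The natural space for the displacement turns out to be
\[
\cW=H^2_0(0,L)\cap W^{3,p'}(0,L),
\]
which is reflexive and compactly embedded in $C^2[0,L]$. If $\theta\in H_0^2$, then
\begin{equation}\label{dual}
|(\theta'',\zeta'')|\le M\|\zeta\|_{1,p}\ \text{ for all }\zeta\in H^2_0\qquad\Longrightarrow\qquad\|\theta\|_{\cW}\le CM .
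\end{equation}
To see this, take $\zeta=\theta$ to bound $\|\theta\|_{H^2}$, and note that $\theta''''$ is bounded by $CM$ in $W^{-1,p'}$.

To apply \eqref{dual} we lift $\zeta\in H^2_0$ to the fluid. Let $\chi$ be smooth, with $\chi(0)=0$ and $\chi=1$ on $[\alpha,\infty)$, and put
\begin{equation}\label{lift}
\varphi^\zeta(x)=\Big(-\frac{d\chi}{dx_2}(x_2)\int_0^{x_1}\zeta,\ \ \chi(x_2)\zeta(x_1)\Big).
\end{equation}
For every height $h\ge\alpha$ we have $\varphi^\zeta\in V(h)$, $\gamma\varphi^\zeta=\zeta$ and $\|\varphi^\zeta\|_{1,p}+\|\varphi^\zeta\|_\infty\le C\|\zeta\|_{1,p}$.

\begin{lemma}\label{lem:wall}
Every weak solution satisfies $\sup_t\|\eta(t)-\eta_0\|_{\cW}\le C$. The constant depends only on the data, on $\alpha$, on $\|h\|_{H^1(0,T;H^2)}$ and on the norms of $(v,\eta)$ in Definition \ref{def:weak}.
\end{lemma}

\begin{proof}
Test \eqref{weak} with $\varphi^\zeta$ multiplied by approximations of the indicator function of $[0,t)$. For a.e.\ $t$ we get
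\begin{multline*}
c(\eta''(t)-\eta_0'',\zeta'')=-\Big[\int_{\Omega(h)}v\cdot\varphi^\zeta+(\eta_t,\zeta)\Big]_0^t
+\int_0^t\Big\{\ell(\varphi^\zeta)+(\tfrac12h_t\eta_t-G\eta,\zeta)\\
-\int_{\Omega(h)}\big[S(e(v)):e(\varphi^\zeta)+(\curl v)v^\perp\cdot\varphi^\zeta\big]\Big\}ds .
\end{multline*}
By H\"older's inequality the right-hand side is at most $C\|\zeta\|_{1,p}$. Now \eqref{dual} gives the bound for a.e.\ $t$. It extends to all $t$ by weak lower semicontinuity.
\end{proof}

\subsection{Transformation to a fixed space}

We call a geometry \emph{admissible} if, for some $K$,
\begin{equation}\label{adm}
h\ge\alpha,\qquad \sup_t\|h(t)\|_{C^2}+\|h_t\|_{L^2H^2}\le K .
\end{equation}
By Lemma \ref{lem:wall}, the geometry of every weak solution of the coupled problem is admissible. Unless stated otherwise, constants now depend on $p,a,b,c,L,T,R_0,\alpha,K$ and on a bound for the norms in \eqref{data}.

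Let $D=(0,L)\times(0,1)$. For a field $w$ on $D$ define its Piola transform $v=\cP_hw$ by
\[
v(y_1,y_2h(y_1))=A_h(y)w(y),\qquad A_h=\begin{pmatrix}1/h&0\\ y_2h'/h&1\end{pmatrix}.
\]
Then $\dive_yw=h\dive_xv$. Moreover, $h$ and $h'$ agree with $R_0$ and $R_0'$ at $y_1=0,L$. Therefore the space
\[
V=\cP_h^{-1}V(h)
\]
does not depend on $h$, and neither do $\gamma w:=\gamma v=w_2(\cdot,1)$ and $\ell(w):=\ell(v)$. The $L^r$ and $W^{1,r}$ norms of $v$ and $w$ are equivalent. From now on we identify $v$ with $w$ and write $w_0=\cP_{h_0}^{-1}v_0$.

The space $V$ is separable and reflexive. It is compactly embedded in its completion $H$ with respect to the norm
\[
\|w\|_H^2=\|w\|_2^2+\|\gamma w\|_2^2 .
\]
Let $e_h(w)$ and $\omega_h(w)$ be $e(v)$ and $\curl v$, regarded as functions on $D$. They have the following structure:
\begin{equation}\label{structure}
\parbox{0.85\textwidth}{$e_h(w)$ and $\omega_h(w)$ are linear in $(w,\nabla w)$, with coefficients that are smooth functions of $(y_2,h,h',h'')$. The variable $h''$ enters linearly, and only in the coefficients of $w$.}
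\end{equation}
With a dot denoting the time derivative, we introduce the forms
\begin{align*}
m_h(w,\psi)&=\int_Dh\,A_hw\cdot A_h\psi+(\gamma w,\gamma\psi),\\
\cT_h(w,\psi)&=\int_D\big[h\dot A_hw-y_2h_t\,\partial_2(A_hw)\big]\cdot A_h\psi+\tfrac12(h_t\gamma w,\gamma\psi),\\
\cA_h(w,\psi)&=\int_Dh\,S(e_h(w)):e_h(\psi)+c((\gamma w)'',(\gamma\psi)''),\\
\cB_h(w,z,\psi)&=\int_D\omega_h(w)\,z^\perp\cdot\psi .
\end{align*}
The form $m_h$ is an equivalent scalar product on $H$. Since $\det A_h=1/h$, the term $\cB_h(w,w,\psi)$ is the convective term of \eqref{weak}. Clearly $\cB_h(w,z,z)=0$. Integration by parts in $y_2$ gives the identity in
\begin{equation}\label{transport}
\cT_h(w,\psi)+\cT_h(\psi,w)=\dot m_h(w,\psi),\qquad |\cT_h(w,\psi)|\le C\|h_t\|_{H^2}\|w\|_{1,2}\|\psi\|_H ,
\end{equation}
and the bound follows from $H^2\subset C^1$. We shall also need
\begin{equation}\label{slice}
\esssup_{0<y_1<L}\|z(y_1,\cdot)\|_{L^r(0,1)}\le C\|z\|_{1,r},
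\end{equation}
which follows by differentiating $\int_0^1|z|^rdy_2$ in $y_1$.

For $\psi\in V$, the field $\cP_{h(t)}\psi$ multiplied by a smooth cut-off in time is a test function in \eqref{weak}. Hence every weak solution satisfies, for a.e.\ $t$ and all $\psi\in V$,
\begin{multline}\label{weakD}
m_{h(t)}(w(t),\psi)=m_{h_0}(w_0,\psi)\\
+\int_0^t\big\{\cT_h(\psi,w)-\cA_h(w,\psi)-\cB_h(w,w,\psi)-(G\eta,\gamma\psi)+\ell(\psi)\big\}ds .
\end{multline}
If $w\in H^1(0,T;H)\cap L^\infty V$, then by \eqref{transport} this is equivalent to $w(0)=w_0$ and
\begin{equation}\label{strongD}
m_h(\dot w,\psi)+\cT_h(w,\psi)+\cA_h(w,\psi)+\cB_h(w,w,\psi)+(G\eta,\gamma\psi)=\ell(\psi).
\end{equation}
Conversely, \eqref{strongD} implies \eqref{weak}. Indeed, take $\psi=\cP_h^{-1}\varphi(t)$. The first two terms then equal $\int_{\Omega(h)}\partial_tv\cdot\varphi+(\eta_{tt}+\frac12h_t\eta_t,\zeta)$, and Reynolds' transport formula applies.

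\subsection{Existence of a regular solution}

We call a weak solution on an admissible geometry \emph{regular} if
\[
w\in H^1(0,T;H)\cap L^\infty V\cap L^{2p-2}W^{1,2p-2}.
\]
In that case $\partial_tv$, $\eta_{tt}$ and $S(e(v))$ are square integrable in space and time.

\begin{theorem}\label{th:exist}
Let $h$ be admissible with $h_t\in L^2C^2$, and put $\Theta=1+\|h_t\|^2_{L^2W^{2,p}}$. Then there is a regular solution on $h$, and it satisfies
\begin{align}
\sup_t\big(\|v\|_2^2+\|\eta_t\|_2^2\big)+\int_0^T\big(\|e(v)\|_p^p+\|\eta_t\|_{H^2}^2\big)dt&\le C_0,\label{E1}\\
\esssup_t\big(\|w\|_{1,p}^p+\|\eta_t\|_{H^2}^2\big)+\int_0^T\big(\|\dot w\|_H^2+\|\eta_t\|_{\cW}^2\big)dt&\le C\,\Theta,\label{E2}\\
\int_0^T\|w\|_{1,2p-2}^{2p-2}\,dt&\le C(\Theta).\label{E3}
\end{align}
The constant $C_0$ does not depend on $h$, $\alpha$ or $K$. The constant $C$ in \eqref{E2} depends on $h$ only through $\alpha$ and $K$.
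\end{theorem}

The proof is given in Appendix \ref{app}. The linear growth in $\Theta$ in \eqref{E2} is what allows us to work on long time intervals.

\section{Lipschitz dependence on the geometry and the data}\label{sec:dep}

Let $(w^i,\eta^i)$, $i=1,2$, be weak solutions on geometries $h^i$ satisfying \eqref{adm}. They may correspond to different data \eqref{data}. A bar denotes a difference, for example $\bar w=w^1-w^2$. We measure the distance between the solutions and between the data by
\begin{align*}
\cN(t)&=\esssup_{s<t}\big(\|\bar w\|_H^2+\|\bar\eta-\bar\eta_0\|_{\cW}^2\big)+\int_0^t\big(\|\bar w\|_{1,2}^2+\|\bar w\|_{1,p}^p+\|\bar\eta_t\|_{H^2}^2\big)ds,\\
d^2&=\|\bar w_0\|_H^2+\|\bar\eta_0\|_{C^2}^2+\int_0^T\big(\|\bar P_{in}\|_2^2+\|\bar P_{out}\|_2^2+\|\bar P_w\|_2^2\big)ds .
\end{align*}

\begin{theorem}[Lipschitz dependence]\label{th:dep}
Assume that the first solution is regular, and put
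\[
\Lambda=1+\|\dot w^1\|_H^2+\|h^1_t\|_2^2+\|w^1\|_{1,2p-2}^{2p-2}\in L^1(0,T).
\]
Then, for all $t\in(0,T]$,
\begin{equation}\label{dep}
\cN(t)\le C\vartheta(t),\qquad\vartheta(t):=d^2+\int_0^t\big(\|\bar h_t\|_2^2+\Lambda\|\bar h\|_{C^2}^2\big)ds .
\end{equation}
Here $C$ depends also on $\|w^1\|_{L^\infty V}$ and on the norm of $w^2$ in $L^\infty H\cap L^pW^{1,p}$.
\end{theorem}

In the proof, an index $i$ on a form means that it is computed with $h^i$.

\subsection{Testing with the difference}

Since $\bar w(t)\in V$, the difference satisfies all constraints on a test function. The following version of the Lions--Magenes lemma makes up for its lack of regularity in time.

\begin{lemma}\label{lem:chain}
Let $h$ be admissible. Let $z:(0,T)\to V$ satisfy $z\in L^\infty H\cap L^pW^{1,p}$ and $\gamma z\in L^2H^2$. Suppose that $z_0\in V$ and
\[
m_{h(t)}(z(t),\psi)=m_{h(0)}(z_0,\psi)+\int_0^t\langle\Xi,\psi\rangle\,ds\qquad\text{for a.e.\ $t$ and all }\psi\in V.
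\]
Here $\Xi$ is a sum of elements of $L^{p'}(W^{1,p})^*$, $L^{4/3}L^{4/3}$ and $L^2H^{-2}$, the last acting on $\gamma\psi$. Then, for a.e.\ $t$,
\[
m_{h(t)}(z(t),z(t))=m_{h(0)}(z_0,z_0)+\int_0^t\big\{2\langle\Xi,z\rangle-\dot m_h(z,z)\big\}ds .
\]
\end{lemma}

\begin{proof}
For negative times put $z=z_0$, $h=h(0)$ and $\Xi=0$. Let $E(s)=m_{h(s)}(z(s),z(s))$. For each $\eps>0$ and a.e.\ $s$, the hypothesis and the symmetry of $m_h$ give
\[
E(s+\eps)-E(s)=\int_s^{s+\eps}\big\{\langle\Xi(r),z(s+\eps)+z(s)\rangle-\dot m_{h(r)}(z(s+\eps),z(s))\big\}dr .
\]
Divide by $\eps$, integrate over $s\in(-1,t)$, where $t$ is a Lebesgue point of $E$, and let $\eps\to0$. Ladyzhenskaya's inequality gives $z\in L^4L^4$, and the norm of $\dot m_h$ as a form on $H$ lies in $L^2(0,T)$. Thus each term on the right pairs a Steklov average with translates of $z$, in Lebesgue--Bochner spaces with finite conjugate exponents. Both factors converge strongly, and the claim follows.
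\end{proof}

\subsection{The equation for the difference}

We rewrite equation \eqref{strongD} for $w^1$ with the forms of $h^2$. This adds to its right-hand side the residual
\begin{multline*}
\cR(\psi)=(m_2-m_1)(\dot w^1,\psi)+(\cT_2-\cT_1)(w^1,\psi)\\
+(\cA_2-\cA_1)(w^1,\psi)+(\cB_2-\cB_1)(w^1,w^1,\psi).
\end{multline*}
Put $\bar S=S(e_2(w^1))-S(e_2(w^2))$, where $e_2=e_{h^2}$. Using \eqref{transport} and subtracting \eqref{weakD} for $w^2$, we get
\begin{equation}\label{diff}
m_2(\bar w,\psi)(t)=m_2(\bar w,\psi)(0)+\int_0^t\langle\Xi,\psi\rangle\,ds,\qquad \bar w(0):=\bar w_0,
\end{equation}
with
\begin{multline}\label{Xi}
\langle\Xi,\psi\rangle=\cT_2(\psi,\bar w)-\int_Dh^2\,\bar S:e_2(\psi)-c(\bar\eta_t'',(\gamma\psi)'')-(G\bar\eta,\gamma\psi)\\
-\cB_2(\bar w,w^1,\psi)-\cB_2(w^2,\bar w,\psi)+\bar\ell(\psi)+\cR(\psi).
\end{multline}

\subsection{Estimate of the residual}

We claim that
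\begin{equation}\label{res}
|\cR(\psi)|\le C\big(\|\bar h_t\|_2+\Lambda^{1/2}\|\bar h\|_{C^2}\big)\|\psi\|_{1,2}.
\end{equation}

\subsubsection*{Time derivative terms}
The first term of $\cR$ is at most $C\|\bar h\|_{C^1}\|\dot w^1\|_H\|\psi\|_2$. For the second term we use
\[
h\dot A_hw=-h_t\frac{w_1}h(1,y_2h')+(0,y_2h_t'w_1).
\]
As in \cite{H}, we integrate by parts in $y_1$ in the term containing $h_t'$. Since $h_t$ vanishes at $y_1=0,L$, this gives $\cT_h(w,\psi)=(h_t,\kappa_h(w,\psi))$, where
\begin{multline*}
\kappa_h(w,\psi)=\tfrac12\gamma w\,\gamma\psi-\int_0^1\Big\{\Big[\frac{w_1}h(1,y_2h')+y_2\partial_2(A_hw)\Big]\cdot A_h\psi\\
+y_2\partial_1\big(w_1(A_h\psi)_2\big)\Big\}dy_2 .
\end{multline*}
In each product under the integral at most one of $w,\psi$ is differentiated, and the coefficients are smooth in $(y_2,h,h',h'')$. By \eqref{slice} and the trace theorem,
\[
\|\kappa_2(w,\psi)\|_2\le C\|w\|_{1,2}\|\psi\|_{1,2},\qquad
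\|(\kappa_2-\kappa_1)(w,\psi)\|_2\le C\|\bar h\|_{C^2}\|w\|_{1,2}\|\psi\|_{1,2}.
\]
Since $w^1\in L^\infty V$, we obtain
\[
|(\cT_2-\cT_1)(w^1,\psi)|\le C\big(\|\bar h_t\|_2+\|h_t^1\|_2\|\bar h\|_{C^2}\big)\|\psi\|_{1,2}.
\]

\subsubsection*{Viscous term}
By \eqref{structure} and \eqref{mono}, the integrands of $\cA_1(w^1,\psi)$ and $\cA_2(w^1,\psi)$ differ pointwise by at most
\[
C\|\bar h\|_{C^2}(1+|w^1|+|\nabla w^1|)^{p-1}(|\psi|+|\nabla\psi|).
\]
The Cauchy--Schwarz inequality gives
\[
|(\cA_2-\cA_1)(w^1,\psi)|\le C\|\bar h\|_{C^2}\big(1+\|w^1\|_{1,2p-2}^{p-1}\big)\|\psi\|_{1,2}.
\]
This is the only place where \eqref{E3} is needed.

\subsubsection*{Convective term}
By \eqref{structure},
\[
|(\cB_2-\cB_1)(w^1,w^1,\psi)|\le C\|\bar h\|_{C^2}\|w^1\|_{1,2}\|w^1\|_4\|\psi\|_4\le C\|\bar h\|_{C^2}\|\psi\|_{1,2}.
\]
This proves \eqref{res}.

\subsection{Conclusion of the proof}

By \eqref{transport}, \eqref{res} and $w^i\in L^4L^4$, the functional $\Xi$ has the form required in Lemma \ref{lem:chain}. We apply that lemma with $z=\bar w$ and $h=h^2$. The term $2\cT_2(\bar w,\bar w)$ cancels $\dot m_2(\bar w,\bar w)$, and $\cB_2(w^2,\bar w,\bar w)=0$. Put
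\[
W=1+|e_2(w^1)|+|e_2(w^2)|,\qquad \cD=\int_DW^{p-2}|e_2(\bar w)|^2 .
\]
By \eqref{mono}, for a.e.\ $t$,
\begin{multline}\label{en}
m_2(\bar w,\bar w)(t)+a\|\bar\eta'(t)\|_2^2+b\|\bar\eta(t)\|_2^2+2\int_0^t\big(c_0\alpha\cD+c\|\bar\eta_t''\|_2^2\big)ds\\
\le Cd^2+2\int_0^t\big\{|\cB_2(\bar w,w^1,\bar w)|+|\bar\ell(\bar w)|+|\cR(\bar w)|\big\}ds .
\end{multline}
Korn's inequality and the boundedness of $\|\bar w\|_H$ give
\[
\|\bar w\|_{1,2}^2+\|\bar w\|_{1,p}^p\le C(\cD+\|\bar w\|_H^2).
\]
Ladyzhenskaya's inequality and the trace theorem give
\begin{gather*}
|\cB_2(\bar w,w^1,\bar w)|\le C\|\bar w\|_{1,2}\|w^1\|_4\|\bar w\|_4\le C\|\bar w\|_{1,2}^{3/2}\|\bar w\|_H^{1/2},\\
|\bar\ell(\psi)|\le C\big(\|\bar P_{in}\|_2+\|\bar P_{out}\|_2+\|\bar P_w\|_2\big)\|\psi\|_{1,2}.
\end{gather*}
We insert these bounds and \eqref{res} into \eqref{en}. Young's inequality and Gronwall's lemma then yield
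\begin{equation}\label{en2}
\esssup_{s<t}\big(\|\bar w\|_H^2+\|\bar\eta\|_{H^2}^2\big)+\int_0^t\big(\cD+\|\bar w\|_{1,2}^2+\|\bar w\|_{1,p}^p+\|\bar\eta_t\|_{H^2}^2\big)ds\le C\vartheta(t).
\end{equation}

It remains to estimate $\bar\eta-\bar\eta_0$ in $\cW$. For $\zeta\in H_0^2$ take \eqref{lift} with $\alpha$ replaced by $\min R_0$, and set $\psi^\zeta=\cP_{R_0}^{-1}\varphi^\zeta$. Then
\begin{equation}\label{liftD}
\psi^\zeta\in V,\qquad\gamma\psi^\zeta=\zeta,\qquad\|\psi^\zeta\|_{1,p}+\|\psi^\zeta\|_H\le C\|\zeta\|_{1,p}.
\end{equation}
We insert $\psi^\zeta$ into \eqref{diff}. The third term of \eqref{Xi} integrates to $-c(\bar\eta''(t)-\bar\eta_0'',\zeta'')$. For the stress, \eqref{mono} and H\"older's inequality with $\frac1{p'}=\frac{p-2}{2p}+\frac12$ give
\[
\int_0^t\|\bar S\|_{p'}ds\le C\int_0^t\|W\|_p^{\frac{p-2}2}\cD^{1/2}ds\le C\Big(\int_0^t\cD\,ds\Big)^{1/2}.
\]
The transport term and the two convective terms together are bounded by
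\[
C\Big(\|h^2_t\|_{H^2}\|\bar w\|_H+(\|w^1\|_{1,2}+\|w^2\|_{1,2})\|\bar w\|_{1,2}\Big)\|\zeta\|_{1,p}.
\]
The terms with $m_2$, $G$, $\bar\ell$ and $\cR$ are controlled directly by \eqref{en2} and \eqref{res}. Altogether
\[
|(\bar\eta''(t)-\bar\eta_0'',\zeta'')|\le C\vartheta(t)^{1/2}\|\zeta\|_{1,p}.
\]
By \eqref{dual} and \eqref{en2}, this proves Theorem \ref{th:dep}.\qed

\begin{corollary}\label{cor:unique}
On a geometry as in Theorem \ref{th:exist} there is exactly one weak solution.
\end{corollary}

\begin{proof}
Compare any weak solution with the regular one. Then $\vartheta=0$ in \eqref{dep}.
\end{proof}

\begin{remark}\label{rem:data}
The first term of $\cR$ pairs $\dot w^1$ with a field that is not solenoidal. A bound for $\dot w^1$ in $V^*$ is therefore not enough, even if $p=2$. This issue was pointed out in \cite{SS} in connection with \cite{GGP}. The assumptions \eqref{data} on $v_0$ and $P_{in/out}$ allow us to prove $\dot w^1\in L^2H$. Differences of the data enter $d$ only through the weaker norms stated there.
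\end{remark}

\section{The iteration with respect to the geometry}\label{sec:fix}

On a long time interval an intermediate iterate might touch the bottom even though the solution does not. The next step would then be undefined. To prevent this, we fix $0<\alpha<\frac12\min h_0$ and a function $\tau\in C^\infty(\mathbb R)$ with
\[
\tau\ge\alpha,\qquad\tau(s)=s\quad\text{for }s\ge2\alpha .
\]
Let
\[
\cZ=\{\delta:\ \delta(0)=\eta_0,\ \ \delta_t\in L^2\cW\cap L^\infty L^2\}.
\]
For $\delta\in\cZ$ the function $h=\tau(R_0+\delta)$ satisfies the hypotheses of Theorem \ref{th:exist}. Let $(w,\eta)$ be the unique weak solution on $h$, and set $\cF(\delta)=\eta$. By \eqref{E1} and \eqref{E2}, $\cF$ maps $\cZ$ into itself. We consider the iteration
\begin{equation}\label{iter}
\eta^{(k)}=\cF(\eta^{(k-1)}),\qquad k=1,2,\dots,
\end{equation}
and denote the corresponding velocities by $w^{(k)}$. The starting guess $\eta^{(0)}\in\cZ$ is arbitrary. One may take $\eta^{(0)}\equiv\eta_0$.

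\begin{theorem}[Convergence of the iteration]\label{th:iteration}
Let $p\ge2$ and $T>0$, and assume \eqref{data}. Then $\cF$ has exactly one fixed point $\eta^\star$ in $\cZ$, and the corresponding solution $(w^\star,\eta^\star)$ is regular. For every $\eta^{(0)}\in\cZ$ there is a constant $M$ such that, for all $k\ge1$,
\begin{multline}\label{rate}
\esssup_{0<t<T}\big(\|w^{(k)}-w^\star\|_H^2+\|\eta^{(k)}-\eta^\star\|_{\cW}^2\big)\\
+\int_0^T\big(\|w^{(k)}-w^\star\|_{1,2}^2+\|w^{(k)}-w^\star\|_{1,p}^p+\|\eta_t^{(k)}-\eta_t^\star\|_{H^2}^2\big)dt\le\frac{M^k}{k!}.
\end{multline}
\end{theorem}

\begin{proof}
\emph{Step 1: an invariant set.} Let $\cK$ be the set of all $\delta\in\cZ$ with
\[
\|\delta_t\|_{L^\infty L^2}+\|\delta_t\|_{L^2H^2}\le K_0,\qquad\|\delta-\eta_0\|_{L^\infty\cW}\le K_1,\qquad\|\delta_t\|_{L^2\cW}\le K_2 .
\]
We choose the three constants in this order. Let $\delta\in\cK$, $h=\tau(R_0+\delta)$ and $\eta=\cF(\delta)$.

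Since $C_0$ in \eqref{E1} does not depend on $h$, the first bound holds for $\eta$ once $K_0$ is large. The norm of $h$ in $H^1(0,T;H^2)$ is then bounded in terms of $K_0$. By \eqref{korn}, \eqref{E1} and Lemma \ref{lem:wall}, the second bound holds for $\eta$ once $K_1$ is large in terms of $K_0$.

Now \eqref{adm} holds with $K=K(K_0,K_1)$. The chain rule and H\"older's inequality give
\[
\|h_t\|_{L^2W^{2,p}}\le C\|\delta_t\|_{L^2W^{2,p}}\le C\|\delta_t\|_{L^2H^2}^{2/p}\|\delta_t\|_{L^2C^2}^{1-2/p}.
\]
Therefore \eqref{E2} implies
\[
\|\eta_t\|_{L^2\cW}^2\le C(K_0,K_1)\big(1+K_2^{2-4/p}\big).
\]
The right-hand side is at most $K_2^2$ if $K_2$ is large. Thus $\cF(\cK)\subset\cK$. The constants can be chosen so that $\cK$ also contains any prescribed finite subset of $\cZ$.

\emph{Step 2: contraction.} Let $\delta^1,\delta^2\in\cK$ and $h^i=\tau(R_0+\delta^i)$. Then
\[
\|\bar h\|_{C^2}\le C\|\bar\delta\|_{C^2},\qquad\|\bar h_t\|_2\le C(\|\bar\delta_t\|_2+\|\bar\delta\|_{C^2}).
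\]
Theorems \ref{th:exist} and \ref{th:dep}, with $d=0$, give for the two corresponding solutions
\begin{equation}\label{volterra}
\cN(t)\le C\int_0^t\big(\|\bar\delta_t\|_2^2+\Lambda\|\bar\delta\|_{C^2}^2\big)ds,\qquad\int_0^T\Lambda\,ds\le C,
\end{equation}
with $C$ uniform on $\cK$. Following Bielecki \cite{Bie}, we use the weighted norm
\[
\|\theta\|_\lambda^2=\esssup_{0<t<T}e^{-\lambda t}\big(\|\theta_t(t)\|_2^2+\|\theta(t)\|_{\cW}^2\big).
\]
By weak lower semicontinuity, $\cK$ is complete in the induced metric. The embedding $\cW\subset C^2$ is compact and $\bar\delta(0)=0$. Hence, for every $\eps>0$,
\[
\|\bar\delta(s)\|_{C^2}^2\le\eps\|\bar\delta(s)\|_{\cW}^2+C_\eps\int_0^s\|\bar\delta_t\|_2^2\le\Big(\eps+\frac{C_\eps}\lambda\Big)e^{\lambda s}\|\bar\delta\|_\lambda^2 .
\]
Since $\|\bar\eta_t\|_2\le\|\bar w\|_H$, estimate \eqref{volterra} gives
\[
\|\cF(\delta^1)-\cF(\delta^2)\|_\lambda^2\le C\Big(\eps+\frac{1+C_\eps}\lambda\Big)\|\delta^1-\delta^2\|_\lambda^2 .
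\]
We choose first $\eps$ small and then $\lambda$ large, so that $\cF$ is a contraction on $\cK$. Banach's theorem yields a unique fixed point $\eta^\star\in\cK$. It is unique in $\cZ$, because any two fixed points lie in a common set $\cK$.

\emph{Step 3: the rate.} Choose $\cK$ so that it contains $\eta^{(0)}$. Apply \eqref{volterra} with $\delta^1=\eta^\star$ and $\delta^2=\eta^{(k-1)}$, and denote the left-hand side by $\cN_k(t)$. The weight $\Lambda=\Lambda^\star$ belongs to the fixed point, so it does not depend on $k$. With $\cN_0:=1$ we obtain
\[
\cN_k(t)\le C\int_0^t\Lambda^\star\cN_{k-1}\,ds,\qquad k\ge1 .
\]
By induction, $\cN_k(t)\le\big(C\int_0^t\Lambda^\star\big)^k/k!$. This is \eqref{rate}.
\end{proof}

We now return to the original problem, which contains no cut-off.

\begin{theorem}[The coupled problem]\label{th:coupled}
Let $p\ge2$ and $T>0$, and assume \eqref{data}.
\begin{itemize}
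\item[i)] Either \eqref{fluid}--\eqref{bc} has a regular solution on $[0,T]$, or there is $T^\star\in(0,T]$ such that it has a regular solution on every $[0,T']$ with $T'<T^\star$ and
\[
\min_{x_1}\big(R_0+\eta(\cdot,t)\big)\to0\qquad\text{as }t\uparrow T^\star .
\]
\item[ii)] Every weak solution of the coupled problem coincides with this solution. Two solutions on $[0,T']$ with different data satisfy $\cN(T')\le Cd^2$. Apart from the fixed parameters, $C$ depends only on bounds for the data and on a positive lower bound for the two heights.
\item[iii)] Suppose that the solution exists on $[0,T']$ and that $2\alpha<\min(R_0+\eta)$ there. Then the iterates \eqref{iter} converge to it on $[0,T']$ at the rate \eqref{rate}. For all large $k$ the cut-off is inactive, that is, $\tau(R_0+\eta^{(k)})=R_0+\eta^{(k)}$ on $[0,T']$.
\end{itemize}
\end{theorem}

\begin{proof}
Consider two weak solutions of the coupled problem on a common interval, the first of them regular. Both geometries are admissible by Lemma \ref{lem:wall}, and $\bar h=\bar\eta$. Theorem \ref{th:dep} gives
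\[
\cN(t)\le Cd^2+C\int_0^t\Lambda\,\cN\,ds .
\]
By Gronwall's lemma, $\cN\le Cd^2$. In particular, the solutions coincide if their data do.

Let $\eta_\alpha$ be the fixed point from Theorem \ref{th:iteration}. Let $T_\alpha\in(0,T]$ be the largest time such that $R_0+\eta_\alpha\ge2\alpha$ on $[0,T_\alpha]$. On this interval $\eta_\alpha$ yields a regular solution of the coupled problem.

Let $(w,\eta)$ be any weak solution on $[0,T']$ whose height is larger than $2\alpha$. It coincides with the solution just constructed up to the time $\min(T',T_\alpha)$. If $T_\alpha<T'$, the minimal height at $T_\alpha$ would equal $2\alpha$, which is impossible. Hence $T_\alpha\ge T'$, and $\eta=\eta_\alpha$ on $[0,T']$.

This proves the uniqueness in ii). The dependence of $C$ follows because each solution then lies in a set $\cK$ whose constants depend only on $\alpha$ and on the bounds for the data. Part iii) follows from \eqref{rate}, which implies uniform convergence of $\eta^{(k)}$.

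For i), if $T_\alpha=T$ for some $\alpha$ we are in the first case. Otherwise $T_\alpha$ increases to some $T^\star$ as $\alpha\downarrow0$, the solutions $\eta_\alpha$ extend each other, and the minimal height at $T_\alpha$ equals $2\alpha$. Since \eqref{E1} is independent of $\alpha$, the resulting $\eta$ is uniformly continuous on $[0,L]\times[0,T^\star)$. Hence the minimal height tends to zero as $t\uparrow T^\star$.
\end{proof}

\begin{remark}
By \eqref{E1}, $\|\eta^{(k)}(t)-\eta_0\|_\infty\le C\sqrt t$ uniformly in $k$. So on a short time interval the cut-off is never active, and \eqref{iter} is exactly the iteration of \cite{H}.
\end{remark}

\subsection*{Concluding remarks}

For $p\ge2$, contact is the only obstruction to unique solvability and to convergence of the safeguarded iteration. We do not decide whether contact can occur in this model. The fourth-order damping, $c>0$, is essential to our argument, since it provides the estimates in $\cW$. The shear-thinning range $p<2$ is not covered: there the convective term can no longer be controlled by $Y^2$ as in Step 3 of Appendix \ref{app:constr}. Uniqueness for initial velocities that are only square integrable is not addressed either.

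\appendix
\section{Proof of Theorem \ref{th:exist}}\label{app}

\subsection{Higher integrability for the steady problem}

The next lemma adapts the method of \cite{Sav} to solenoidal fields and to our boundary conditions.

\begin{lemma}\label{lem:sav}
Let $h\in R_0+H^2_0$ satisfy $\alpha\le h\le K$ and $|h'|\le K$. Let $v\in V(h)$ with $\sigma:=\gamma v\in C^2[0,L]$, and let $f\in L^2(\Omega(h))^2$. Assume that
\begin{equation}\label{steady}
\int_{\Omega(h)}S(e(v)):e(\varphi)=\int_{\Omega(h)}f\cdot\varphi\qquad\text{for all $\varphi\in V(h)$ with }\gamma\varphi=0 .
\end{equation}
Put $\nu=1+\|v\|_{V(h)}$. Then, for $p<r<2p$ and $s=\frac2p-\frac2r$,
\[
\|v\|_{1,r}\le C\nu^{1-s}\big(\nu+\|f\|_2+\|\sigma\|_{C^2}\big)^s,\qquad C=C(p,r,L,\alpha,K).
\]
\end{lemma}

\begin{proof}
\emph{Extension.} Above the wall we extend $v$ by $(0,\sigma(x_1))$ and $f$ by zero. We then reflect both fields across $x_2=0$, $x_1=0$ and $x_1=L$. In each reflection the first component is even and the second is odd. Accordingly, $h$ is extended evenly and $\sigma$ oddly.

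By the boundary conditions, $v$ becomes a solenoidal $W^{1,p}_{loc}$ field on the cylinder $\Sigma=(\mathbb R/2L\mathbb Z)\times\mathbb R$, and $\sigma\in W^{2,\infty}$. Identity \eqref{steady} holds on $\Sigma$ for every solenoidal $\varphi\in W^{1,p}(\Sigma)$ that vanishes for $|x_2|>h(x_1)$. Indeed, by the symmetries of $v$ and $f$, neither side changes when $\varphi$ is replaced by its part with the same parities as $v$. That part restricts to a test function in \eqref{steady}.

Let $\phi(x)=\int_0^{x_2}v_1(x_1,\xi)\,d\xi$, so that $v=\Curl\phi:=(\partial_2\phi,-\partial_1\phi)$. Above the wall, $\phi$ equals a function $\phi_+(x_1)$ with $\phi_+'=-\sigma$. Put $\phi_0=\phi-\phi_+$. On every bounded part of $\Sigma$,
\[
\|\phi_0\|_{W^{2,p}}+\|v\|_{1,p}\le C\nu .
\]

\emph{Translations.} Fix $\chi\in C_c^\infty(-\alpha,K+3)$, a function of $x_2$, with $0\le\chi\le1$ and $\chi=1$ on $[-\alpha/2,K+2]$. Let $|z|\le1$ and $z_2\ge K|z_1|$, and write $u^z=u(\cdot+z)$. Translation by $z$ maps the region above the wall into itself. Hence
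\[
\varphi=\Curl\big[\chi(\phi_0^z-\phi_0)\big]
\]
vanishes for $|x_2|>h(x_1)$ and is a valid test function. Write $e=e(v)$. Then
\[
e(\varphi)=\chi(e^z-e)+\rho_z,\qquad\|\rho_z\|_p\le C|z|(\nu+\|\sigma\|_{C^2}),\qquad\|\varphi\|_2\le C|z|\nu .
\]
Indeed, $\rho_z$ consists of the term $\chi\cdot((\sigma')^z-\sigma')$ and of terms in which derivatives of $\chi$ multiply $\phi_0^z-\phi_0$ or its gradient.

By \eqref{mono},
\[
c_1|e^z-e|^p\le\Phi(e^z)-\Phi(e)-S(e):(e^z-e)
\]
with some $c_1>0$. We multiply by $\chi$, integrate over $\Sigma$, change variables in the first term and use \eqref{steady} in the last:
\[
c_1\int\chi|e^z-e|^p\le\int(\chi^{-z}-\chi)\Phi(e)+\int S(e):\rho_z-\int f\cdot\varphi\le C|z|M,
\]
where
\[
M=\nu^{p-1}\big(\nu+\|f\|_2+\|\sigma\|_{C^2}\big).
\]

\emph{Conclusion.} An arbitrary small vector $z$ is the difference of $z+\hat z$ and $\hat z=(0,(K+1)|z|)$, and both of these lie in the cone used above. Therefore, on the rectangle $U=(0,L)\times(0,K)$,
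\[
\|e^z-e\|_{L^p(U)}^p\le C|z|M\qquad\text{for all small }z .
\]
Since also $\|e\|^p_{L^p(U)}\le CM$, we have $\|e\|_{B^{1/p}_{p,\infty}(U)}\le CM^{1/p}$. Here $0<s<1/p$. We use the two-dimensional embedding $B^s_{p,1}\subset L^r$ and the real interpolation identity $B^s_{p,1}=(L^p,B^{1/p}_{p,\infty})_{sp,1}$, see \cite{Tri}. They give
\[
\|e\|_{L^r(U)}\le C\|e\|_{L^p(U)}^{1-sp}\|e\|_{B^{1/p}_{p,\infty}(U)}^{sp}\le C\nu^{1-sp}M^s .
\]
Korn's inequality in $L^r(U)$ completes the proof.
\end{proof}

\subsection{Construction of the solution}\label{app:constr}

Lemma \ref{lem:sav} does not apply to Galerkin approximations. We therefore first truncate the vorticity. Put $[s]_N=\max(-N,\min(N,s))$, and consider \eqref{strongD} with $\cB_h(w,w,\psi)$ replaced by
\[
\int_D[\omega_h(w)]_N\,w^\perp\cdot\psi .
\]
This term still vanishes for $\psi=w$. We write $B=\|[\omega_h(w)]_Nw\|_2$.

\emph{Step 1: Galerkin estimates.} Let $V_n$ be increasing finite-dimensional subspaces of $V$ that contain $w_0$ and have dense union. On $V_n$, the truncated equation together with $\eta_t=\gamma w$ is a Carath\'eodory system of ordinary differential equations. We omit the index $n$ in this step.

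Testing with $w$ and using \eqref{transport} and \eqref{ell}, we obtain
\[
\frac12\frac{dE}{dt}+\|e(v)\|_p^p+c\|\eta_t''\|_2^2\le gE^{1/2},\qquad E=\|v\|_2^2+\|\eta_t\|_2^2+a\|\eta'\|_2^2+b\|\eta\|_2^2 .
\]
This gives existence on $[0,T]$ and the bound \eqref{E1}, with a constant independent of $h$, $n$ and $N$. Now put
\[
Y=1+\int_Dh\,\Phi(e_h(w))+\frac c2\|\eta_t''\|_2^2,\qquad\beta=Y+\|h_t\|_{H^2}^2 .
\]
By \eqref{korn} and \eqref{E1}, $Y$ is comparable with $1+\|w\|_{1,p}^p+\|\eta_t\|_{H^2}^2$, and
\begin{equation}\label{beta}
\int_0^T\beta\,dt\le C .
\end{equation}
We have $\dot Y=\cA_h(w,\dot w)+I$, where $I$ collects the terms in which the time derivative falls on $h$. By \eqref{structure}, and by \eqref{slice} with $r=p$,
\begin{align*}
|I|&\le C\int_D(1+|w|+|\nabla w|)^{p-1}\Big(\|h_t\|_{C^1}(1+|w|+|\nabla w|)+|h_t''||w|\Big)\\
&\le C\|h_t\|_{W^{2,p}}Y\le C\big(\|h_t\|_{W^{2,p}}^2+Y^2\big).
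\end{align*}
We test with $\dot w$. By \eqref{transport}, \eqref{ell} and $\|G\eta\|_2\le C$, the transport, convective, elastic and forcing terms are bounded by
\[
C\big(\|h_t\|_{H^2}Y^{1/2}+B+1+g\big)\|\dot w\|_H .
\]
Young's inequality and integration in time give
\begin{equation}\label{acc}
Y(t)+\int_0^t\|\dot w\|_H^2\,ds\le C\Theta+C\int_0^t(\beta Y+B^2)\,ds ,
\end{equation}
with $C$ independent of $n$ and $N$. Since $B\le CN$, Gronwall's lemma and \eqref{beta} bound $w_n$ in $H^1(0,T;H)\cap L^\infty V$ for fixed $N$.

\emph{Step 2: the limit $n\to\infty$.} Along a subsequence, $w_n\to w$ weakly-$*$ in this space and, by the Arzel\`a--Ascoli theorem, strongly in $C([0,T];H)$. The Galerkin equation has the form
\[
\cA_h(w_n,\psi)=F_n(\psi)\quad\text{for }\psi\in V_n,\qquad\text{with $F_n$ bounded in }L^2H^* .
\]
Choose $z_n\in L^pV_n$ with $z_n\to w$ in $L^pV$. Then
\begin{multline*}
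\int_0^T\big\{\cA_h(w_n,w_n-w)-\cA_h(w,w_n-w)\big\}dt\\
=\int_0^T\big\{F_n(w_n-z_n)+\cA_h(w_n,z_n-w)-\cA_h(w,w_n-w)\big\}dt\longrightarrow0 .
\end{multline*}
By \eqref{mono} and \eqref{korn}, $w_n\to w$ in $L^2V$. Along a further subsequence the convergence holds in $V$ for a.e.\ $t$, and it is bounded. Moreover, $[\omega_h(w_n)]_Nw_n\to[\omega_h(w)]_Nw$ in $L^2L^2$. Hence $w$ solves the truncated problem. It satisfies \eqref{E1}, \eqref{beta} and, for a.e.\ $t$, \eqref{acc}.

\emph{Step 3: bounds independent of $N$.} For a.e.\ $t$, the solution just obtained satisfies $\cA_h(w,\psi)=F(\psi)$ for all $\psi\in V$, where
\[
\|F\|_{H^*}\le C\varrho,\qquad\varrho^2:=\|\dot w\|_H^2+\beta Y+g^2+B^2 .
\]
Note that $1\le Y\le\varrho$. Testing with $\psi^\zeta$ from \eqref{liftD} and using \eqref{dual}, we obtain
\begin{equation}\label{wallt}
\|\eta_t\|_{\cW}\le C(\varrho+Y^{1/p'})\le C\varrho .
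\end{equation}
Testing with $\psi$ such that $\gamma\psi=0$, we obtain \eqref{steady} with $\|f\|_2\le C\varrho$, by the Riesz representation theorem. Since $\nu\le CY^{1/2}$, Lemma \ref{lem:sav} gives
\begin{equation}\label{higher}
\|w\|_{1,r}\le CY^{\frac{1-s}2}\varrho^s,\qquad p<r<2p,\quad s=\tfrac2p-\tfrac2r .
\end{equation}

We now estimate $B$. If $p>2$, then $W^{1,p}\subset L^\infty$, and so
\[
B^2\le C\|w\|_{1,p}^4\le CY^2 .
\]
If $p=2$, we use \eqref{higher} with $r=3$, $s=\frac13$, together with $\|w\|_6\le C\|w\|_2^{1/3}\|w\|_{1,2}^{2/3}\le CY^{1/3}$:
\[
B^2\le C\|w\|_{1,3}^2\|w\|_6^2\le CY^{4/3}\varrho^{2/3}\le\eps\varrho^2+C_\eps Y^2 .
\]
As $B$ is finite, it can be absorbed. In both cases, for every $\eps>0$,
\[
B^2\le\eps\|\dot w\|_H^2+C_\eps(\beta Y+g^2).
\]
We insert this into \eqref{acc} with a small $\eps$. Gronwall's lemma and \eqref{beta} give
\[
\esssup_tY+\int_0^T\|\dot w\|_H^2\,dt\le C\Theta,\qquad\text{and then}\qquad\int_0^T\varrho^2\,dt\le C\Theta .
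\]
Together with \eqref{wallt}, this proves \eqref{E2} uniformly in $N$.

For $p=2$, estimate \eqref{E3} is contained in \eqref{E2}. For $p>2$ we take $r=2p-2$ in \eqref{higher}. Then $sr=2-4/p<2$, so that
\[
\int_0^T\|w\|_{1,r}^r\,dt\le C(\Theta)\int_0^T\varrho^{2-4/p}\,dt\le C(\Theta).
\]

\emph{Step 4: the limit $N\to\infty$.} The solutions $w_N$ are bounded in $H^1(0,T;H)\cap L^\infty V$, and the functionals $F$ are bounded in $L^2H^*$. The argument of Step 2, with $z_n=w$, shows that a subsequence converges strongly in $L^2V$ to some $w$. The fields $[\omega_h(w_N)]_Nw_N^\perp$ are bounded in $L^2L^2$ and converge in measure to $\omega_h(w)w^\perp$. Hence they converge weakly in $L^2L^2$, and $w$ solves \eqref{strongD}. The bounds \eqref{E1}--\eqref{E3} persist by weak lower semicontinuity.\qed

\end{document}
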